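\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\nn}[1]{\left\| #1\right\|^2}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}

\title{Stable magnetovacs of the non-supersymmetric heterotic string}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tadpole potential of the SO$(16)\times$SO$(16)$ string can be balanced by abelian gauge fluxes on a product of Riemann surfaces. I determine when these vacua are perturbatively stable, including all the bosons of the two-derivative action and all Kaluza--Klein levels. The metric, the dilaton, the two-form and the Cartan gauge fields never yield a negative squared mass, while the charged gauge bosons give an explicit necessary and sufficient condition. In four or more dimensions, families that remain stable at arbitrarily weak coupling exist precisely on $S^2\times S^2$ and on $S^2\times S^2\times\Sigma$, with $\Sigma$ of any genus. They include AdS$_4\times S^2\times S^2\times S^2$ vacua with chiral fermions, in which every scalar other than the universal axion has $m^2L^2\geq4$.
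\end{abstract}

\section{Introduction}

A strong magnetic field is a poor foundation for the vacuum of a non-abelian theory. Charged gauge bosons lower their energy by aligning their spins with it, and they become tachyonic \cite{NO,BN,RSS}.

This is a problem for the heterotic SO$(16)\times$SO$(16)$ string \cite{AGMV,DH}. Its one-loop tadpole generates a runaway potential \cite{FS}, and balancing that potential at weak coupling requires large fluxes. Gauge fluxes are attractive candidates, since they can also produce chiral fermions. Raucci found a solution of this kind, the AdS$_8\times S^2$ \emph{magnetovac} \cite{R22,thesis}. He showed that the perturbations of the metric, the dilaton and the background U(1) are stable. He then argued, from a flat-space limit, that non-abelian modes destabilize the vacuum whenever it is reliable, and left their analysis open. No Freund--Rubin vacuum considered in \cite{thesis} is both stable and under control.

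The stability results available for this string concern three-form fluxes. The AdS$_7\times S^3$ solution of \cite{MS} was found to be stable after an antipodal projection \cite{BMS}, and AdS$_3$ solutions were examined in \cite{BRS,FGPS,RS}. Most recently, \cite{BaRS} found that AdS$_4\times S^3\times S^3$ is stable when its two fluxes are sufficiently different, with the Yang--Mills fields turned off. These backgrounds have no gauge flux and are not chiral. On the side of gauge fluxes, abelian backgrounds were considered through effective potentials in \cite{McG}, and Raucci and Tomasiello constructed reliable AdS$_4$ vacua on coset spaces \cite{RT}. To my knowledge, no vacuum of this string supported by gauge flux has been shown to be stable.

Here I solve the stability problem for all magnetovacs on products of one, two or three Riemann surfaces. Throughout, \emph{stable} means that no Kaluza--Klein mode of the linearized two-derivative equations violates its Breitenlohner--Freedman (B-F) bound \cite{BF}. The results are as follows.
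\begin{enumerate}
\item All modes that are neutral under the Cartan subalgebra have $m^2\geq0$, for all fluxes and genera.
\item Stability is equivalent to the explicit condition \eqref{criterion} on the charged modes. At large flux this becomes a triangle inequality for each root.
\item The inequalities have no solution on one surface, which confirms the expectation of \cite{R22,thesis}. They have solutions on $S^2\times S^2$ and $S^2\times S^2\times\Sigma$, and on no other product. The resulting AdS$_6$ and AdS$_4$ vacua have no tachyons at all, and their curvature and string coupling can be made arbitrarily small.
\item One explicit family on $S^2\times S^2\times S^2$ is chiral and has a mass gap for all scalars except the universal axion.
\end{enumerate}

Several ingredients have precedents. The negative modes of Yang--Mills fields on a single surface are classical \cite{BN,RSS,AB}, and triangle inequalities remove the analogous tachyons on magnetized tori \cite{Bachas}. Brown and Dahlen proved the stability of products of two-spheres in Einstein--Maxwell theory with a cosmological constant \cite{BD}. Their result does not apply here: the string also has a dilaton and a two-form, and its Bianchi identity forbids threading several surfaces with a single U(1). Finally, the idea of combining metric and two-form perturbations into one tensor, and completing squares with a flux-dependent connection, appears in Lee's work on Bismut-flat metrics \cite{Lee}.

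Section \ref{sec:vacua} introduces the vacua and section \ref{sec:linear} the linearized equations. Sections \ref{sec:neutral} and \ref{sec:charged} deal with neutral and charged modes, and section \ref{sec:stable} identifies the stable solutions.

\section{Magnetovacs on products of surfaces}
\label{sec:vacua}

Up to an overall constant, the string-frame action and the Bianchi identity are
\begin{equation}\label{action}
S=\int d^{10}x\sqrt{-g}\left[e^{-2\phi}\left(R+4(\partial\phi)^2-\tfrac1{12}H^2-\tfrac14F^2\right)-T\right],
\qquad dH=-\tfrac12F^A\wedge F^A ,
\end{equation}
where $T>0$ and $A$ is an orthonormal adjoint index. The usual Yang--Mills curvature is $\cF=F/\sqrt{\alpha'}$. I identify the Cartan subalgebra with $\mathbb R^8\oplus\mathbb R^8$, with roots $\pm e_a\pm e_b$ in each summand. The equations of motion read
\begin{equation}\label{eom}
\begin{aligned}
&R_{MN}+2\nabla_M\nabla_N\phi-\tfrac14H_{MPQ}H_N{}^{PQ}-\tfrac12F^A_{MP}F^A_N{}^P+\tfrac12Te^{2\phi}g_{MN}=0,\\
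&R+4\Box\phi-4(\partial\phi)^2-\tfrac1{12}H^2-\tfrac14F^2=0,\\
&\nabla^M\!\left(e^{-2\phi}H_{MNP}\right)=0,\qquad
e^{2\phi}D^M\!\left(e^{-2\phi}F_{MN}\right)+\tfrac12F^{PQ}H_{PQN}=0 .
\end{aligned}
\end{equation}

Consider AdS$_d\times\Sigma_1\times\dots\times\Sigma_s$, with $s=1,2,3$ and $d=10-2s$. Each $\Sigma_i$ is a closed oriented surface with constant curvature $K_i$, Euler characteristic $\chi_i$, area form $J_i$ and area $A_i$. Greek indices refer to AdS and lowercase indices $m,n,p,q$ to the internal space. The ansatz is
\begin{equation}
\phi=\phi_0,\qquad H=0,\qquad \cF=\sum_i\frac{2\pi q_i}{A_i}\,J_i .
\end{equation}
The $q_i$ are non-zero Cartan vectors whose entries are integers, with even sum in each $\mathbb R^8$. They define a Spin$(16)\times$Spin$(16)$ bundle, so that all string states are well defined.\footnote{A finer lattice would not change the large-flux results, since a multiple of any allowed flux is of this form.} Cartan Wilson lines are allowed on surfaces of positive genus.

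The gravitational term $\operatorname{tr}R\wedge R$, omitted in \eqref{action}, vanishes on these spaces. Since $J_i\wedge J_j$ is not exact for $i\neq j$, the Bianchi identity requires
\begin{equation}\label{orth}
q_i\cdot q_j=0\qquad(i\neq j).
\end{equation}
One can thus choose an orthonormal Cartan basis, labeled by $I$, in which
\begin{equation}
F^i=B_iJ_i,\qquad B_i=\frac{2\pi\sqrt{\alpha'}\,|q_i|}{A_i}\qquad(i\leq s),
\end{equation}
while $F^I=0$ and $B_I=0$ for $I>s$. With $\Lambda=\frac12Te^{2\phi_0}$ and $L$ the AdS radius, eqs.~\eqref{eom} reduce to
\begin{equation}\label{bg}
\frac{d-1}{L^2}=\Lambda,\qquad B_i^2=2(K_i+\Lambda),\qquad\sum_iB_i^2=20\Lambda .
\end{equation}

To solve these conditions, let $k_i=K_i/\Lambda$. For $\chi_i\neq0$, the Gauss--Bonnet theorem turns the second one into
\begin{equation}\label{ki}
\alpha'|q_i|^2\Lambda\,k_i^2=2\chi_i^2\,(k_i+1),
\end{equation}
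which has exactly one root with the sign of $\chi_i$. For a torus, $k_i=0$ and the second condition fixes the area. What remains is
\begin{equation}
\sum_ik_i=10-s .
\end{equation}
At least one surface must therefore be a sphere. In that case the left-hand side is continuous in $\Lambda$, diverges as $\Lambda\to0$ and vanishes as $\Lambda\to\infty$, so a solution exists. It is unique when all the surfaces are spheres, because each $k_i$ then decreases with $\Lambda$. The case $s=1$ is the magnetovac of \cite{R22}.

Every solution generates a \emph{family}, obtained by sending $q_i\to nq_i$ and $A_i\to n^2A_i$ at fixed conformal structure. Along a family,
\begin{equation}\label{scaling}
e^{2\phi_0},\ \alpha'\Lambda,\ \alpha'K_i\propto n^{-2},\qquad\alpha'|\cF|\propto n^{-1},
\end{equation}
and the action \eqref{action} is reliable for large $n$.

\section{Linearized system}
\label{sec:linear}

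The Cartan torus preserves the background, so that neutral and charged perturbations do not mix. I begin with the neutral ones,
\begin{equation}
\delta g=h,\qquad\delta\phi=\varphi,\qquad\delta F^I=da^I,\qquad\delta H=db-F^I\wedge a^I .
\end{equation}
The last term is dictated by the Bianchi identity, and it couples the two-form to the other fields even though $H=0$ in the vacuum.

Let $\Delta_{10}=-\nabla^2+\dots$ be the Lichnerowicz operator, which is the Hodge Laplacian on forms, and let
\begin{equation}
X_N=\nabla^Ph_{PN}-\nabla_N\left(\tfrac12h^P{}_P-2\varphi\right).
\end{equation}
The variation of $R_{MN}+2\nabla_M\nabla_N\phi$ is $\frac12\Delta_{10}h_{MN}+\nabla_{(M}X_{N)}$. The metric, two-form and gauge equations thus become
\begin{equation}\label{raw}
\begin{aligned}
&\Delta_{10}h_{MN}+2\nabla_{(M}X_{N)}-2F^I_{(M}{}^P(da^I)_{N)P}+F^I_{MP}F^I_{NQ}h^{PQ}+2\Lambda h_{MN}+4\Lambda\varphi\,g_{MN}=0,\\
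&\nabla^P\left(db-F^I\wedge a^I\right)_{PMN}=0,\\
&\nabla^M(da^I)_{MN}-F^I_{PN}X^P-F^{I\,PQ}\nabla_Ph_{QN}+\tfrac12F^{I\,PQ}\left(db-F^J\wedge a^J\right)_{PQN}=0 .
\end{aligned}
\end{equation}
I shall not need the dilaton equation, which can only restrict the spectrum further.

The $F^I$ are covariantly constant and are supported on mutually orthogonal two-planes. Hence
\begin{equation}
\begin{aligned}
\tfrac12F^I_{MN}F^{I\,PQ}b_{PQ}&=F^I_{MP}F^I_{NQ}b^{PQ},\\
F^I_{PN}F^{J\,PQ}a^J_Q+\tfrac12F^{I\,PQ}(F^J\wedge a^J)_{PQN}&=B_I^2\,a^I_N\qquad(\text{no sum on }I).
\end{aligned}
\end{equation}
Using these identities, together with the combinations
\begin{equation}
e=h+b,\qquad G_N=X_N-F^I_{NP}a^{I\,P},\qquad U_N=\nabla^Pb_{PN},\qquad Z^I=\nabla^Pa^I_P-\tfrac12F^{I\,PQ}b_{PQ},
\end{equation}
eqs.~\eqref{raw} take the form
\begin{align}
&\Delta_{10}h_{MN}+F^I_N{}^P\nabla_Pa^I_M+F^I_M{}^P\nabla_Pa^I_N+F^I_{MP}F^I_{NQ}h^{PQ}\nonumber\\
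&\hspace{5cm}+2\Lambda h_{MN}+4\Lambda\varphi\,g_{MN}=-2\nabla_{(M}G_{N)},\label{Eh}\\
&\Delta_{10}b_{MN}+F^I_N{}^P\nabla_Pa^I_M-F^I_M{}^P\nabla_Pa^I_N+F^I_{MP}F^I_{NQ}b^{PQ}=-(dU)_{MN}-F^I_{MN}Z^I,\label{Eb}\\
&(\Delta_{10}+B_I^2)\,a^I_N+F^{I\,PQ}\nabla_Pe_{NQ}=-\nabla_NZ^I-F^I_{PN}G^P.\label{Ea}
\end{align}
No gauge has been chosen so far.

As usual, perturbations are decomposed into AdS scalars $\Phi$, transverse vectors $V_\mu$, transverse two-forms and transverse traceless tensors. One has $\Delta_{10}=\Delta_{\rm AdS}+\Delta$, with $\Delta=\sum_i\Delta_i$. Masses are defined by $\Delta_{\rm AdS}=-m^2$ in the first three cases and by $\Delta_{\rm AdS}+2\Lambda=-m^2$ in the last. Stability requires $m^2\geq0$ for fields with spin, and for scalars
\begin{equation}\label{BFb}
m^2\geq-\frac{(d-1)^2}{4L^2}=-\frac{d-1}{4}\,\Lambda .
\end{equation}
The tensors $\nabla_\mu\Phi$, $(\nabla_\mu\nabla_\nu\Phi)_0$, $\nabla_{(\mu}V_{\nu)}$ and $\nabla_{[\mu}V_{\nu]}$ will be taken to be non-zero, where $(\ )_0$ denotes the symmetric traceless part. They vanish only for special wavefunctions with $m^2=0$, $d/L^2$ or $2\Lambda$, which cannot signal an instability.

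I write $\ip{\cdot}{\cdot}$ for the $L^2$ product on the internal space. For a one-form $\omega$ on $\Sigma_i$, I set $(J_i\omega)_p=J_{i\,pq}\,\omega^q$ and $\curl_i\omega=J_i^{pq}\nabla_p\omega_q$. The only geometric input is given by the Weitzenb\"ock identities for $\omega$ and for a symmetric traceless tensor $t$ on $\Sigma_i$,
\begin{align}
\ip{\omega}{\Delta_i\omega}&=\nn{\dv_i\omega}+\nn{\curl_i\omega}=\nn{\nabla_i\omega}+K_i\nn{\omega}=2\nn{(\nabla_i\omega)_0}+2K_i\nn{\omega},\label{W1}\\
\ip{t}{\Delta_it}&=\nn{\nabla_it}+4K_i\nn{t}=2\nn{\dv_it}+2K_i\nn{t}.\label{W2}
\end{align}
Here $\nabla_i$ is the derivative along $\Sigma_i$, and indices along the other surfaces are spectators. In particular, $\Delta_i\geq\max(0,2K_i)$ on one-forms.

\section{Neutral perturbations}
\label{sec:neutral}

\subsection{Tensor and vector modes}

Transverse traceless $h_{\mu\nu}$ and transverse $b_{\mu\nu}$ do not mix with other fields. From \eqref{Eh} and \eqref{Eb}, their squared masses are the eigenvalues of $\Delta$ on functions, and are non-negative. For $d=4$, the massless two-form is the universal axion.

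In the vector sector, gauge transformations remove $h_{\mu\nu}\propto\nabla_{(\mu}V_{\nu)}$ and $b_{\mu\nu}\propto\nabla_{[\mu}V_{\nu]}$, leaving
\begin{equation}
h_{\mu n}=V_\mu\xi_n,\qquad b_{\mu n}=V_\mu\zeta_n,\qquad a^I_\mu=V_\mu\sigma^I .
\end{equation}
Then $G_n=U_n=Z^I=0$, while $G_\mu$ and $U_\mu$ are proportional to $V_\mu$ and vanish by the $\mu\nu$ components of \eqref{Eh} and \eqref{Eb}. The remaining equations are
\begin{equation}
\begin{aligned}
m^2\xi_n&=(\Delta+2\Lambda)\xi_n+F^I_n{}^p\nabla_p\sigma^I,\\
m^2\zeta_n&=\Delta\zeta_n+F^I_n{}^p\nabla_p\sigma^I,\\
m^2\sigma^I&=(\Delta+B_I^2)\sigma^I+F^{I\,pq}\nabla_p(\xi+\zeta)_q .
\end{aligned}
\end{equation}
The operator on the right is real and symmetric, so $m^2$ is real and the profiles can be taken real. Let $\xi_i$ be the part of $\xi$ along $\Sigma_i$. Contracting with $(\xi,\zeta,\sigma)$ and using \eqref{W1} and $B_i^2=2K_i+2\Lambda$ gives
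\begin{equation}
\begin{aligned}
m^2\left(\nn\xi+\nn\zeta+\nn\sigma\right)\geq\sum_i\Big[&\nn{\curl_i\zeta+B_i\sigma^i}+\nn{\nabla_i\sigma^i-B_iJ_i\xi_i}\\
&+\ip{\xi_i}{(\Delta_i-2K_i)\xi_i}\Big]\geq0 .
\end{aligned}
\end{equation}
Note that a constant $\sigma^i$ has $m^2=B_i^2$. The U(1) fields that carry flux become massive through their coupling to the two-form, as in \cite{Witten}.

\subsection{Scalar modes}

Gauge transformations remove all the terms proportional to $\nabla_\mu\Phi$ and $\nabla_\mu\nabla_\nu\Phi$. One is left with
\begin{equation}
h_{\mu\nu}=\psi\,g_{\mu\nu},\qquad e_{mn},\qquad a^I_m,\qquad\varphi,
\end{equation}
each of which is $\Phi$ times an internal profile that I denote by the same symbol.

The traceless $\mu\nu$ part of \eqref{Eh} gives $G_\mu=0$, that is,
\begin{equation}\label{dil}
4\varphi=(d-2)\psi+h^m{}_m .
\end{equation}
The $\mu n$ components of \eqref{Eh} and \eqref{Eb} then give $G_n=0$ and $U_n=0$, and the $\mu$ component of \eqref{Ea} gives $Z^I=0$. Since $U_\mu=0$ identically, all the right-hand sides vanish, and
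\begin{equation}\label{scal}
\begin{aligned}
m^2e_{mn}&=\Delta e_{mn}+2F^I_n{}^p\nabla_pa^I_m+F^I_{mp}F^I_{nq}e^{pq}+2\Lambda h_{mn}+4\Lambda\varphi\,g_{mn},\\
m^2a^I_m&=(\Delta+B_I^2)a^I_m+F^{I\,pq}\nabla_pe_{mq},\\
m^2\psi&=(\Delta+2\Lambda)\psi+4\Lambda\varphi .
\end{aligned}
\end{equation}
With \eqref{dil}, this system is symmetric with respect to the positive norm
\begin{equation}
\mathcal N=\nn e+2\nn a+(d-2)\nn\psi .
\end{equation}
Hence $m^2$ is real, and for real profiles
\begin{equation}\label{master}
m^2\mathcal N=16\Lambda\nn\varphi+(d-2)\left(\nn{\nabla\psi}+2\Lambda\nn\psi\right)+Q,
\end{equation}
where all the tensors in
\begin{equation}\label{Q}
\begin{aligned}
Q={}&\ip{e}{\Delta e}+\ip{e_{mn}}{F^I_{mp}F^I_{nq}e^{pq}}+2\Lambda\nn h\\
&+2\sum_I\ip{a^I}{(\Delta+B_I^2)a^I}+4\ip{a^I_m}{F^{I\,pq}\nabla_pe_{mq}}
\end{aligned}
\end{equation}
are internal.

The dilaton, which couples the different surfaces, enters \eqref{master} as a perfect square. The rest splits as $Q=Q_0+\sum_iQ_i+\sum_{i<j}Q_{ij}$, where
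\begin{itemize}
\item[--] $Q_0=2\sum_{I>s}\ip{a^I}{\Delta a^I}$ is non-negative;
\item[--] $Q_i$ contains the components of $e$ and $a^i$ with all indices along $\Sigma_i$;
\item[--] $Q_{ij}$ contains the components of $e$ with one index on $\Sigma_i$ and one on $\Sigma_j$, together with $a^j$ along $\Sigma_i$ and $a^i$ along $\Sigma_j$.
\end{itemize}

\subsubsection{Diagonal blocks}

On $\Sigma_i$, write $e=t+Cg+\vartheta J_i$ with $t$ symmetric and traceless, and denote by $a$ the part of $a^i$ along $\Sigma_i$. The map $e\mapsto J_ieJ_i^T$ reverses the sign of $t$ and preserves the other two terms. Moreover,
\begin{equation}
J_i^{pq}\nabla_pe_{mq}=\left(J_i\dv_it-J_i\nabla_iC+\nabla_i\vartheta\right)_m .
\end{equation}
Using $B_i^2=2K_i+2\Lambda$ and integrating by parts,
\begin{equation}
\begin{aligned}
\tfrac12Q_i={}&\tfrac12\ip{t}{(\Delta-2K_i)t}+\ip{C}{(\Delta+B_i^2+2\Lambda)C}+\ip{\vartheta}{(\Delta+B_i^2)\vartheta}+\ip{a}{(\Delta+B_i^2)a}\\
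&+2B_i\left[\ip{a}{J_i\dv_it}-\ip{C}{\curl_ia}-\ip{\vartheta}{\dv_ia}\right].
\end{aligned}
\end{equation}
The operators $\Delta_j$ with $j\neq i$ act here as scalar Laplacians and are non-negative. Dropping them and using \eqref{W1} and \eqref{W2} leaves a sum of squares,
\begin{equation}\label{Qi}
\begin{aligned}
\tfrac12Q_i\geq{}&\nn{J_i\dv_it+B_ia}+\nn{\curl_ia-B_iC}+\nn{\dv_ia-B_i\vartheta}\\
&+\nn{\nabla_iC}+\nn{\nabla_i\vartheta}+2\Lambda\nn C .
\end{aligned}
\end{equation}

\subsubsection{Mixed blocks}

Now let $h$ and $b$ stand for the components $h_{mn}$ and $b_{mn}$ with $m$ along $\Sigma_i$ and $n$ along $\Sigma_j$, so that $e_{mn}=h+b$ and $e_{nm}=h-b$. With $y_m=a^j_m$ and $z_n=a^i_n$,
\begin{equation}
\begin{aligned}
\tfrac12Q_{ij}={}&\ip{h}{(\Delta+2\Lambda)h}+\ip{b}{\Delta b}+\ip{y}{(\Delta+B_j^2)y}+\ip{z}{(\Delta+B_i^2)z}\\
&+2B_j\ip{y}{\curl_j(h+b)}+2B_i\ip{z}{\curl_i(h-b)} .
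\end{aligned}
\end{equation}
By \eqref{W1}, $\ip{b}{\Delta b}\geq\nn{\curl_ib}+\nn{\curl_jb}$. The terms that contain $b$, together with $B_j^2\nn y+B_i^2\nn z$, are therefore bounded below by
\[
\nn{\curl_jb+B_jy}+\nn{\curl_ib-B_iz}\geq0 .
\]

The $\Delta_k$ commute with the curls, so it suffices to study the other terms on a joint eigenspace, $\Delta_k=\lambda_k\geq0$. Let $\lambda=\sum_k\lambda_k$. From \eqref{W1} and \eqref{bg}, if $h\neq0$ then
\begin{equation}
\nn{\curl_ih}\leq\lambda_i\nn h,\qquad B_i^2=2K_i+2\Lambda\leq\lambda_i+2\Lambda,
\end{equation}
and likewise for $j$. If $\lambda=0$, the curls vanish and $Q_{ij}\geq0$. Otherwise, completing the squares in $y$ and $z$ gives
\begin{equation}\label{Qij}
\tfrac12Q_{ij}\geq\left[\lambda+2\Lambda-\frac{B_i^2\lambda_i+B_j^2\lambda_j}{\lambda}\right]\nn h\geq\frac{2\lambda_i\lambda_j}{\lambda}\nn h\geq0 .
\end{equation}

Eqs.~\eqref{master}, \eqref{Qi} and \eqref{Qij} establish the first result: \emph{every neutral mode of every magnetovac of section \ref{sec:vacua} has $m^2\geq0$.}

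\subsection{A mass gap}

When all the surfaces are sufficiently curved, a different grouping of the terms yields a quantitative bound. Define
\begin{equation}
\mathcal D_pe_{mn}=\nabla_pe_{mn}+F^I_{pn}a^I_m,\qquad
\mathcal D_pa^I_m=\nabla_pa^I_m-\tfrac12F^I_{pn}e_m{}^n ,
\end{equation}
and let $e^{(ij)}$ be the block of $e$ with first index on $\Sigma_i$ and second index on $\Sigma_j$. After an integration by parts,
\begin{equation}
\begin{aligned}
\nn{\mathcal De}+2\nn{\mathcal Da}={}&\nn{\nabla e}+2\nn{\nabla a}+2\sum_IB_I^2\nn{a^I}+4\ip{a^I_m}{F^{I\,pq}\nabla_pe_{mq}}\\
&+\sum_{i,j}(K_j+\Lambda)\,\|e^{(ij)}\|^2 .
\end{aligned}
\end{equation}
Subtracting this from \eqref{Q} leaves no derivatives. Relative to the norm $\mathcal N$, the coefficients of the remainder are
\begin{equation}
\begin{array}{c|c|c|c|c}
a^I\text{ along }\Sigma_i&e^{(ij)},\ i\neq j&t&\vartheta&C\\ \hline
K_i&\geq K_i-\Lambda&K_i-\Lambda&K_i+\Lambda&K_i+3\Lambda
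\end{array}
\end{equation}
where the last three columns refer to $e^{(ii)}$. Together with \eqref{master}, this shows that all the solutions of \eqref{scal} satisfy
\begin{equation}\label{gap}
m^2\geq\min\left(2\Lambda,\ K_1-\Lambda,\ \dots,\ K_s-\Lambda\right).
\end{equation}

\subsection{Comparison with the eight-dimensional magnetovac}

The case $s=1$ provides a check of \eqref{scal}. In units with $2\Lambda=1$, one has $K=\frac92$ and $B^2=10$. Let $Y$ be a scalar harmonic with eigenvalue $\lambda$, and take $e=C\,gY+E\,(\nabla\nabla Y)_0$, $a=\Omega\,J\nabla Y$ and $\psi\propto Y$. With $x=m^2-\lambda$, eqs.~\eqref{dil} and \eqref{scal} become
\begin{equation}
\begin{aligned}
xC&=12C+3\psi-B\lambda\Omega,&\qquad xE&=-9E-2B\Omega,\\
x\Omega&=10\Omega-BC+\tfrac12B(9-\lambda)E,& x\psi&=4\psi+C .
\end{aligned}
\end{equation}
The characteristic polynomial is
\begin{equation}
(x-1)\left[x^3-16x^2+(45-20\lambda)x+90\lambda\right].
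\end{equation}
The cubic factor is that of the singlet mass matrix of \cite{R22,thesis}, which was derived in another frame and another gauge. There is one extra root because I have not imposed the constraint $G_n=0$ on the solutions of \eqref{scal}. This is harmless for lower bounds.

\section{Non-abelian perturbations}
\label{sec:charged}

Let $w$ be the perturbation of the gauge field along a root $\rho$. It has unit charge under
\begin{equation}
f=\rho\cdot\cF=\sum_if_iJ_i,\qquad f_i=\frac{2\pi\,\rho\cdot q_i}{A_i}.
\end{equation}
Since $H=0$ and $\delta H$ is neutral, it obeys the linearized Yang--Mills equation
\begin{equation}\label{YM}
D^\dagger Dw+ifw=0,\qquad(fw)_N=f_{NP}w^P,
\end{equation}
where $D$ is the covariant exterior derivative, with $DD=-if\wedge$.

For transverse AdS vectors, $m^2$ is an eigenvalue of $D^\dagger D$ on internal charged scalars, and is non-negative. For AdS scalars one can set $w_\mu=0$. The $\mu$ component of \eqref{YM} then gives $D^\dagger w=0$, and the internal components give
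\begin{equation}
m^2w=\cO w,\qquad\cO=D^\dagger D+DD^\dagger+if=-D^pD_p+\mathrm{Ric}+2if .
\end{equation}
The last expression shows that $\cO$ preserves the space of one-forms whose index lies along $\Sigma_i$. On that space,
\begin{equation}
\cO=\cO_i+\sum_{j\neq i}D_j^\dagger D_j ,
\end{equation}
where $\cO_i$ is the same operator on $\Sigma_i$ alone and $D_j^\dagger D_j$ is the magnetic scalar Laplacian of $\Sigma_j$.

Let $\mu_j$ be the lowest eigenvalue of $D_j^\dagger D_j$. With the appropriate orientation, this operator equals $2\bar\partial^\dagger\bar\partial+|f_j|$. Therefore
\begin{equation}\label{mu}
\mu_j\geq|f_j| ,
\end{equation}
with equality when the line bundle of degree $|\rho\cdot q_j|$ has a holomorphic section. By the Riemann--Roch theorem, this holds whenever $|\rho\cdot q_j|$ is at least the genus, and hence always on a sphere.

The operator $\cO_i$ commutes with $J_i$, and gauge invariance gives $\cO_iD_i\sigma=D_iD_i^\dagger D_i\sigma$ for any charged scalar $\sigma$. Hence $\cO_i\geq\mu_i$ on the span of the one-forms $D_i\sigma$ and $J_iD_i\sigma$. On its orthogonal complement, $D_iw=D_i^\dagger w=0$, so that $\cO_i=if_iJ_i$ has eigenvalues $\pm|f_i|$. The modes with the negative sign are holomorphic one-forms with values in a line bundle of degree $|\rho\cdot q_i|$. For $\rho\cdot q_i\neq0$, Riemann--Roch gives their number,
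\begin{equation}
\nu_i=|\rho\cdot q_i|-\tfrac12\chi_i ,
\end{equation}
in agreement with \cite{BN,AB}.

The products of these modes with scalar eigenfunctions on the other surfaces satisfy $D^\dagger w=0$, so they are physical. They are the only possible tachyons, and the lightest has
\begin{equation}\label{lightest}
m^2=\sum_{j\neq i}\mu_j-|f_i| .
\end{equation}
Combining this with section \ref{sec:neutral} and \eqref{BFb} yields the second result: \emph{a magnetovac is stable if and only if}
\begin{equation}\label{criterion}
|f_i|\leq\sum_{j\neq i}\mu_j+\frac{d-1}{4}\,\Lambda
\end{equation}
\emph{for every root $\rho$ and every $i$ with $\rho\cdot q_i\neq0$ and $\nu_i>0$.}

Along a family, $f_i\propto n^{-1}$ while $\Lambda\propto n^{-2}$. For large $n$, one has $\mu_j=|f_j|$ if $\rho\cdot q_j\neq0$. If instead $\rho\cdot q_j=0$, the connection on $\Sigma_j$ is flat and $\mu_j=O(n^{-2})$. Consequently, \emph{a family is stable at large $n$ if and only if}
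\begin{equation}\label{triangle}
|f_i|\leq\sum_{j\neq i}|f_j|\qquad\text{for all roots and all }i .
\end{equation}
This condition does not depend on $n$. When it holds, \eqref{mu} and \eqref{lightest} show that no member of the family has a negative squared mass. When it fails, there is a mode with $m^2L^2\to-\infty$.

\section{Stable magnetovacs}
\label{sec:stable}

The question is now whether \eqref{triangle} is compatible with the Bianchi identity \eqref{orth}. The former is easiest to satisfy with parallel flux vectors, while the latter demands orthogonal ones.

\subsection{One surface}

Here the surface is a sphere with $KL^2=63$. Every non-zero flux vector in the lattice has $|\rho\cdot q|\geq2$ for some root, and for that root \eqref{lightest} gives
\begin{equation}
m^2L^2=-\frac{63}{2}\,|\rho\cdot q|<-\frac{49}{4}.
\end{equation}
The AdS$_8\times S^2$ magnetovac is therefore unstable, as anticipated in \cite{R22,thesis}.

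\subsection{Two surfaces}

Condition \eqref{triangle} becomes $|f_1|=|f_2|$. With $c_i=q_i/A_i$, the quadratic form
\begin{equation}
\rho\mapsto\left[\rho\cdot(c_1-c_2)\right]\left[\rho\cdot(c_1+c_2)\right]
\end{equation}
must vanish on all roots. A quadratic form on $\mathbb R^8$ that vanishes on all the vectors $e_a\pm e_b$ is zero, and thus $c_2=\pm c_1$ within each SO$(16)$. It follows that $B_1=B_2$, and from \eqref{bg} both surfaces are spheres with $K=4\Lambda$. Orthogonality then requires opposite signs and equal norms in the two gauge factors:
\begin{equation}\label{six}
q_1=(p\,;\,p'),\qquad q_2=\pm(p\,;\,-p'),\qquad|p|=|p'| .
\end{equation}
Conversely, all these fluxes satisfy \eqref{orth} and \eqref{triangle}. From \eqref{ki}, they give tachyon-free AdS$_6\times S^2\times S^2$ vacua with
\begin{equation}
R_{S^2}^2=\frac{\alpha'|p|^2}{5},\qquad L^2=4\alpha'|p|^2,\qquad e^{2\phi_0}=\frac{5}{2\alpha'T|p|^2}.
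\end{equation}

The mechanism is simple. The field strength is self-dual in one SO$(16)$ and anti-self-dual in the other, so that each factor minimizes its own Yang--Mills energy while the two instanton numbers cancel in the Bianchi identity. The only massless states charged under both factors are fermions.

\subsection{Three surfaces}

The sum of $(\rho\cdot q)^2$ over all roots is $28|q|^2$. Applying the Minkowski inequality to \eqref{triangle} thus gives $B_1\leq B_2+B_3$ and its permutations. Suppose that $K_2\leq0$ and $K_3\leq0$. Then \eqref{bg} implies
\begin{equation}
B_1^2\geq16\Lambda>8\Lambda\geq(B_2+B_3)^2 ,
\end{equation}
a contradiction. A stable family must therefore contain two spheres.

This condition on the topology is also sufficient. Take $\Sigma_1=\Sigma_2=S^2$, let $\Sigma_3$ be arbitrary, and choose
\begin{equation}\label{four}
\begin{gathered}
q_1=n\,(u\,;\,u),\qquad q_2=n\,(u\,;\,-u),\qquad q_3=n\,(v\,;\,v),\\
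u=(6,2,2,2,2,0,0,0),\qquad v=(4,-3,-3,-3,-3,0,0,0).
\end{gathered}
\end{equation}
The entries of $u$ and $v$ have even sums, $u\cdot v=0$ and $|u|^2=|v|^2=52$. The three flux vectors are thus properly quantized and orthogonal, with $|q_i|^2=104n^2$. Up to an overall sign, the roots of either gauge factor give
\begin{equation}\label{table}
\begin{array}{c|cccccc}
\rho&e_1+e_a&e_1-e_a&e_1\pm e_c&e_a+e_b&e_a\pm e_c&e_a-e_b,\ e_c\pm e_{c'}\\ \hline
|\rho\cdot u|&8&4&6&4&2&0\\
|\rho\cdot v|&1&7&4&6&3&0
\end{array}
\end{equation}
where $a,b\in\{2,\dots,5\}$ and $c,c'\in\{6,7,8\}$.

Since the $|q_i|$ are equal, \eqref{bg} and \eqref{ki} imply $B_1=B_2\geq B_3$, and $|f_i|$ is proportional to $B_i|\rho\cdot q_i|$. Hence $|f_1|=|f_2|$, and \eqref{triangle} follows from $|\rho\cdot v|\leq2|\rho\cdot u|$, which holds in every column of \eqref{table}.

This completes the third result: \emph{stable families exist on $S^2\times S^2$ and on $S^2\times S^2\times\Sigma$ for every genus of $\Sigma$, and on no other product of at most three surfaces.}

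\subsection{A chiral family in four dimensions}

When $\Sigma_3$ is also a sphere, the fluxes \eqref{four} give three equal curvatures $K=\frac73\Lambda$, and
\begin{equation}
R_{S^2}^2=\frac{91}{10}\,\alpha'n^2,\qquad L^2=7R_{S^2}^2,\qquad e^{2\phi_0}=\frac{60}{637\,\alpha'Tn^2}.
\end{equation}
The scalars fall into three groups.
\begin{itemize}
\item[--] For the neutral ones, \eqref{gap} gives $m^2\geq\frac43\Lambda$, that is, $m^2L^2\geq4$.
\item[--] The roots in the last column of \eqref{table} feel no flux. For them $\cO$ is the Hodge Laplacian, and $m^2L^2\geq2KL^2=14$.
\item[--] For the other roots, $|f_i|=\frac12K|\rho\cdot q_i|$, and both $|\rho\cdot v|$ and $2|\rho\cdot u|-|\rho\cdot v|$ are at least $1$. Then \eqref{lightest} gives $m^2L^2\geq\frac72n$.
\end{itemize}
For $n\geq2$, \emph{every scalar at every Kaluza--Klein level has $m^2L^2\geq4$, except for the axion dual to $b_{\mu\nu}$.}

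The unbroken non-abelian subalgebra of each SO$(16)$ is $\mathfrak{su}(4)\oplus\mathfrak{so}(6)$. On $S^2\times S^2\times S^2$, a fermion with weight $\varpi$ has Dirac index $\prod_i(\varpi\cdot q_i)$. Consider the ten-dimensional Majorana--Weyl fermions in the $(\mathbf{16},\mathbf{16})$. Their weights $(e_a\,;\,\pm e_c)$ form the complex representation $(\mathbf4,\mathbf1\,;\,\mathbf1,\mathbf6)$ and feel the fluxes $(2n,2n,-3n)$, so that the index is $-12n^3$. The opposite weights describe the antiparticles. The same representation does not occur elsewhere in the $(\mathbf{16},\mathbf{16})$, nor in the $(\mathbf{128},\mathbf1)\oplus(\mathbf1,\mathbf{128})$. The four-dimensional spectrum is therefore chiral, which completes the fourth result.\footnote{Chirality refers here to the internal zero modes. The choice of AdS$_4$ boundary conditions for chiral fermions is a separate question; see \cite{RR}.}

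\subsection{Higher derivative corrections}

The preceding statements are exact for the action \eqref{action}. Their extension to the full string theory rests on power counting, as it does for the other flux vacua of this model. By \eqref{scaling}, the omitted $\alpha'$ and loop terms are suppressed by at least one power of $1/n$ relative to those that were kept.

In the chiral family, the neutral scalars have a gap of order $\Lambda$, and the inequalities \eqref{triangle} are strict for all the roots that feel a flux. Relative corrections of order $1/n$ are thus too small to produce an instability.

The six-dimensional vacua \eqref{six} need one more remark. They contain massless charged scalars, which arise from a cancellation in \eqref{lightest} between terms of order $n\Lambda$. A tree-level $\operatorname{tr}\cF^3$ coupling could shift their squared masses at order $\Lambda$, but the heterotic action has no such term \cite{GS}. The quartic terms contribute at order $\Lambda/n$, well within the B-F bound.

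\section{Conclusion}

The instability of the AdS$_8\times S^2$ magnetovac does not extend to all the vacua supported by gauge flux. On products of surfaces, the neutral sector is always stable, and the tadpole enters its scalar mass formula through positive terms. The charged sector reduces to a finite set of inequalities, and the two factors of the gauge group leave enough room to satisfy them together with the Bianchi identity. One obtains in this way smooth, tachyon-free vacua of a string without spacetime supersymmetry, including chiral ones in four dimensions, with the dilaton fixed at arbitrarily weak coupling.

These vacua are not scale separated, and nothing here excludes non-perturbative decays, which are expected on general grounds \cite{OV}. In particular, the individual abelian fluxes are not topologically protected inside Spin$(16)\times$Spin$(16)$, so they may change by tunneling. It would also be interesting to know whether the positivity found in section \ref{sec:neutral} extends to the coset vacua of \cite{RT}, where $H$ does not vanish. At the perturbative level, however, a strong magnetic field can support a vacuum, provided it is suitably shared among several planes.

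\end{document}
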